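\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Sharp Threshold and Limit Laws for the Discounting Parameter of the Normalized Power Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized power prior lets the data determine the weight $a_0$ given to a historical study. The posterior of $a_0$ is known to collapse to zero when the two studies differ by a fixed amount and their sample sizes grow in a fixed ratio $r$. We remove both restrictions and determine exactly when collapse occurs. In a regular $p$-parameter model with a $\operatorname{beta}(\alpha_0,\beta_0)$ prior on $a_0$, it occurs if and only if
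\[
W-2\alpha_0\log(e+r)-(2\alpha_0+p)\log\log(e+r)\to\infty,
\]
where $W$ is the likelihood ratio statistic for equality of the historical and current parameters. In particular, a large enough historical study overrides a conflict that the likelihood ratio test detects. We obtain the limiting posterior of $a_0$ in total variation in every regime. For arbitrary priors that put mass near zero, and for any model whose normalizing function satisfies a doubling condition, we show that collapse is equivalent to divergence of the Bayes factor against pooling, and that the posterior never concentrates at one.
\end{abstract}

\section{Introduction}

Historical data can be brought into a Bayesian analysis by using their likelihood, raised to an exponent $a_0\in[0,1]$, as part of the prior \citep{IC2000}. The normalized power prior (NPP) treats this exponent as unknown \citep{Duan2006,Neu2009}. Its appeal rests on the expectation that the posterior of $a_0$ moves to zero when the historical and current studies disagree. This paper asks exactly how much disagreement is needed, and what the posterior looks like on either side of the boundary.

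Several authors have studied this posterior. \cite{CI2021} establish convexity of the normalizing function, and \cite{Ye2022} give conditions under which the posterior mode of $a_0$ is one. \cite{Pawel2023} show that in normal and binomial models the posterior does not concentrate at one even for identical data, and they conjecture that other models behave in the same way. \cite{Shen2026} obtain this conclusion for generalized linear models (GLMs). Their main result states that, for exponential families and GLMs with a beta prior on $a_0$, the posterior tends to a point mass at zero when the discrepancy and the ratio $r=n_0/n$ of historical to current sample size are fixed. The strongest result of this kind that we know is due to \cite{Oliveira2026}. For well-specified \textit{i.i.d.} models, again with a fixed discrepancy and a fixed ratio, they prove that $a_0$ is of order at most $1/n$ under the posterior, and they deduce a Bernstein--von Mises theorem for the model parameters. In a related direction, \cite{Reznik2026} derives the fixed value of $a_0$ that minimizes predictive log-loss.

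The existing theorems give sufficient conditions for collapse in one asymptotic regime. Here we give necessary and sufficient conditions, allowing $n$ and $n_0$ to grow at unrelated rates and the discrepancy to vanish at any rate. First, for regular models, we find an explicit threshold for the likelihood ratio statistic. It shows that collapse can fail even for a fixed discrepancy. Secondly, we identify the limiting posterior in every regime. When the conflict is detectable, the joint posterior is a mixture of two components with explicit weights, of which one ignores the historical data and the other ignores the current data. In the regime of \cite{Shen2026} and \cite{Oliveira2026}, we find the limit law of $n_0a_0$, so the rate $1/n$ is exact. Thirdly, we prove a finite-sample inequality which characterizes collapse without any smoothness and confirms the conjecture of \cite{Pawel2023} under a single condition on the normalizing function. Finally, we determine how these conclusions depend on the prior for $a_0$.

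\section{Asymptotic Properties of the Discounting Parameter}\label{sec2}

Write $L(\theta|D)$ and $L(\theta|D_0)$ for the current and historical likelihoods, $\pi_0$ for the initial prior of $\theta$, and $\Pi$ for the prior distribution of $a_0$. Under the NPP, the marginal posterior of $a_0$ is
\begin{equation}\label{post}
\Pi(da|D,D_0)\propto m(a)\,\Pi(da),\qquad
m(a)=\frac{1}{c(a)}\int L(\theta|D)L(\theta|D_0)^{a}\pi_0(\theta)\,d\theta,
\end{equation}
where $c(a)=\int L(\theta|D_0)^a\pi_0(\theta)\,d\theta$. Constant factors in the likelihoods do not affect \eqref{post}. We assume that both likelihoods are bounded and scale them to have supremum one. If $\pi_0$ is improper, $c(a)$ may be infinite for small $a$ \citep{Han2023}. We then put $m(a)=0$, which amounts to restricting $\Pi$ to the admissible values.

Limits are taken along a sequence of pairs $(D,D_0)$ with $n\to\infty$ and $n_0\to\infty$, while $\Pi$ stays fixed. The ratio $r=n_0/n$ may behave arbitrarily. We say that the posterior \emph{collapses} if $\Pi([\epsilon,1]|D,D_0)\to0$ for every $\epsilon>0$. Two sequences of distributions are \emph{equivalent} if their total variation distance tends to zero. We write $x\asymp y$ if $ky\le x\le Cy$ eventually, for positive constants $k$ and $C$.

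Our hypotheses concern only the observed likelihoods, so the model need not be correctly specified. For random data, the conclusions hold almost surely whenever the hypotheses do.

\subsection{Regular Parametric Models}\label{sec:reg}

Let $\theta\in\Theta\subset\R^p$, let $\hat\theta$ and $\hat\theta_0$ be the two maximum likelihood estimates, and put
\[
K_n(\theta)=-\frac1n\log L(\theta|D),\qquad K_{0n}(\theta)=-\frac1{n_0}\log L(\theta|D_0).
\]
These functions are nonnegative and vanish at $\hat\theta$ and $\hat\theta_0$, respectively. We call the model \emph{regular} if it satisfies C1--C3 of Appendix \ref{app:cond}, which are the usual conditions for a Laplace approximation, imposed on each study separately. They provide limits $K$ and $K_0$ of these functions, limits $\theta^*$ and $\theta_0^*$ of the estimates, and positive definite information matrices $J=\nabla^2K(\theta^*)$ and $J_0=\nabla^2K_0(\theta_0^*)$. The points $\theta^*$ and $\theta_0^*$ may coincide. Concavity of the log-likelihoods is not required, and $\pi_0$ may be improper.

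We measure the discrepancy by
\[
\delta=\hat\theta-\hat\theta_0,\qquad \Delta=K_{0n}(\hat\theta),\qquad
W=-2\log\sup_\theta L(\theta|D)L(\theta|D_0).
\]
Thus $W$ is the likelihood ratio statistic for the hypothesis of a common parameter. We show below that $\Delta\asymp|\delta|^2$ and $W\asymp\min(n,n_0)|\delta|^2$. In this subsection, $\Pi$ is assumed to have a density on some interval $[0,a_*]$ such that
\begin{equation}\label{prior}
\pi(a)\sim\kappa a^{\alpha_0-1}\quad\text{as }a\downarrow0,\qquad \kappa,\alpha_0>0.
\end{equation}
It is arbitrary elsewhere. Every $\operatorname{beta}(\alpha_0,\beta_0)$ distribution satisfies \eqref{prior}. Our main result is the following.

\begin{thm}\label{th:threshold}
Suppose the model is regular and \eqref{prior} holds. Let
\[
\tau(r)=2\alpha_0\log(e+r)+(2\alpha_0+p)\log\log(e+r),
\]
and let $P=\Pr(\chi^2_p>W)$ be the nominal p-value of the likelihood ratio test. Then the following are equivalent:
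\begin{enumerate}
\item[(i)] the posterior of $a_0$ collapses;
\item[(ii)] $W-\tau(r)\to\infty$;
\item[(iii)] $P\,(e+r)^{\alpha_0}\{\log(e+r)\}^{\alpha_0+1}\to0$.
\end{enumerate}
If instead $W-\tau(r)\to-\infty$, the posterior of $a_0$ converges to its prior in total variation.
\end{thm}
\begin{proof}
See Appendix \ref{app:threshold}.
\end{proof}

For bounded $r$, the condition reduces to $\min(n,n_0)|\delta|^2\to\infty$, so a fixed discrepancy is far more than is needed. When $r\to\infty$, however slowly, there are conflicts whose p-value tends to zero and which leave the prior of $a_0$ asymptotically unchanged. Condition (iii) does not otherwise involve the model, its dimension or the initial prior.

Theorem \ref{th:threshold} follows from a complete description of the posterior. Every sequence has a subsequence along which $W$ is bounded or tends to infinity, so two cases suffice. Let $Z_n(t)=\int e^{-tK_{0n}(\theta)}\pi_0(\theta)\,d\theta$, so that $c(a)=Z_n(an_0)$.

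\begin{thm}\label{th:law}
Suppose the model is regular and \eqref{prior} holds.
\begin{enumerate}
\item[(a)] If $W$ is bounded, the posterior of $a_0$ does not collapse. It is equivalent to the distribution proportional to $g(a)\Pi(da)$, where
\[
g(a)=\frac{|an_0J_0|^{1/2}}{|nJ+an_0J_0|^{1/2}}\exp\left(-\tfrac12\delta'V_a^{-1}\delta\right),\qquad V_a=(nJ)^{-1}+(an_0J_0)^{-1}.
\]
\item[(b)] Suppose $W\to\infty$. Let $T_n$ have density $t^{\alpha_0-1}e^{-t\Delta}/\{S_nZ_n(t)\}$ on $(0,\infty)$, where $S_n$ is the normalizing constant, and let $Q_n$ be the law of $T_n/n_0$. Put $q=B/(A+B)$, where
\[
A=\frac{\kappa\,\pi_0(\theta^*)S_n}{n_0^{\alpha_0}|J|^{1/2}}\left(\frac{2\pi}{n}\right)^{p/2},\qquad
B=\left(\frac{r}{1+r}\right)^{p/2}e^{-W/2}.
\]
Then the joint posterior of $(a_0,\theta)$ is equivalent to
\begin{equation}\label{mixture}
(1-q)\,Q_n(da)\,N_p\big(d\theta\,|\,\hat\theta,(nJ)^{-1}\big)
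+q\,\Pi(da)\,N_p\big(d\theta\,|\,\hat\theta_0,(an_0J_0)^{-1}\big).
\end{equation}
Moreover, $\log(\Delta T_n)$ is bounded in probability, and
\begin{equation}\label{odds}
\frac{q}{1-q}\asymp(1+r)^{\alpha_0}W^{\alpha_0+p/2}e^{-W/2}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:law}.
\end{proof}

The function $g$ is the exact kernel for the normal linear model with a flat initial prior \citep{Pawel2023}. For $\delta=0$ and $J=J_0$, it gives the limits in Corollaries 2.1 and 2.2 of \cite{Shen2026}.

Part (b) shows that the NPP does not compromise once a conflict is detectable. In the first component of \eqref{mixture}, inference on $\theta$ uses the current data alone. In the second, it uses the historical data alone. Whenever the posterior collapses, $a_0$ is of exact order $1/(n_0|\delta|^2)$, and $\theta$ satisfies the Bernstein--von Mises theorem without borrowing. If $W\to\infty$ but $W-\tau(r)\to-\infty$, the posterior of $\theta$ sits at $\hat\theta_0$, a diverging number of standard errors away from $\hat\theta$.

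The next two corollaries treat fixed and vanishing discrepancies.

\begin{cor}\label{cor:fixed}
Suppose the model is regular, \eqref{prior} holds and $\theta^*\ne\theta_0^*$. Then the posterior collapses if and only if
\begin{equation}\label{fixedcrit}
n_0^{\alpha_0}\,n^{p/2}\,\frac{L(\hat\theta_0|D)}{L(\hat\theta|D)}\to0.
\end{equation}
Suppose further that $\pi_0$ is proper, or that $\pi_0$ is bounded and $\Theta$ and $K_{0n}$ are convex. Under \eqref{fixedcrit}, the posterior of $n_0a_0$ converges in total variation to the density proportional to
\begin{equation}\label{limitlaw}
\frac{t^{\alpha_0-1}e^{-tK_0(\theta^*)}}{\int e^{-tK_0(\theta)}\pi_0(\theta)\,d\theta},\qquad t>0.
\end{equation}
\end{cor}
\begin{proof}
See Appendix \ref{app:cors}.
\end{proof}

For a fixed discrepancy, collapse therefore persists for every subexponential growth of $n_0$ with $n$. It fails once $n^{-1}\log n_0$ has a limit above $K(\theta_0^*)/\alpha_0$. Note that the limit \eqref{limitlaw} depends on the whole initial prior.

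\begin{cor}\label{cor:gamma}
Suppose the model is regular, \eqref{prior} holds and $\theta^*=\theta_0^*$. If the posterior collapses, the posterior of $n_0\Delta a_0$ converges in total variation to $\operatorname{gamma}(\alpha_0+p/2,1)$. If instead $J=J_0$, $r\to\infty$ and $W-\tau(r)\to x\in\R$, then
\[
\frac{q}{1-q}\to\frac{\alpha_0^{\alpha_0+p/2}e^{-x/2}}{\kappa\,\Gamma(\alpha_0+p/2)}.
\]
\end{cor}
\begin{proof}
See Appendix \ref{app:cors}.
\end{proof}

For a normal mean, the gamma kernel can already be seen in the formula of \cite{Pawel2023} for infinitely precise current data. The mean of the gamma limit corresponds to borrowing $(\alpha_0+p/2)/\Delta$ observations. This is $1+2\alpha_0/p$ times the effective sample size $p/(2\Delta)$ that \cite{Reznik2026} finds to be optimal for prediction when the historical study is large and the divergence per observation is $\Delta$.

\subsection{Exponential Family and Generalized Linear Models}\label{sec:glm}

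We now check the hypotheses for the models of \cite{Shen2026}. Let $\pi_0$ be positive and continuous, and either proper or bounded.

Consider first \textit{i.i.d.} data with density proportional to $\exp\{y\theta-b(\theta)\}$, where the natural parameter space is open. Then
\[
K_n(\theta)=b(\theta)-b(\hat\theta)-\dot b(\hat\theta)(\theta-\hat\theta),
\]
and similarly for $K_{0n}$. If the estimates converge in $\Theta$, these functions converge locally uniformly together with their derivatives. Convexity and $\ddot b>0$ imply that they are bounded away from zero outside any neighbourhood of the limiting minimizer, and that they grow at least linearly, uniformly in $n$. Hence C1--C3 hold. So does the concavity condition C4, which is used only in Section \ref{sec:arb}, because $(1-s)K+sK_0$ is minimized where $\dot b(\theta)=(1-s)\dot b(\theta^*)+s\dot b(\theta_0^*)$.

Next consider a GLM with canonical link, coefficient vector $\theta\in\R^p$ and $b$ finite on $\R$, such as normal, logistic or Poisson regression. Here
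\[
\nabla^2K_n(\theta)=\frac1n\sum_{i=1}^n\ddot b(x_i'\theta)x_ix_i'.
\]
Suppose that, in both studies, the estimates converge and these matrices converge locally uniformly to positive definite limits. Taylor's formula about the estimates and the same convexity argument give C1--C4. The two designs may differ.

The convergence assumptions can be dropped for the collapse criteria. Suppose only that the covariates and estimates are bounded, and that the smallest eigenvalues of $X'X/n$ and $X_0'X_0/n_0$ are bounded away from zero. By the Arzel\`a--Ascoli theorem, every subsequence then has a further subsequence satisfying C1--C4. Hence Theorem \ref{th:threshold}, and Theorem \ref{th:arb} below, still hold.

As an example, take Bernoulli data whose sample means tend to distinct values $\mu$ and $\mu_0$ in $(0,1)$, with a flat prior on the log odds. Then \eqref{limitlaw} becomes
\[
t^{\alpha_0-1}\,\frac{\Gamma(t)}{\Gamma(t\mu_0)\Gamma(t-t\mu_0)}\,\big\{\mu^{\mu_0}(1-\mu)^{1-\mu_0}\big\}^t,
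\]
which is of order $t^{\alpha_0}$ at the origin. \cite{Shen2026} replace the conditional prior of $\theta$ by its normal limit, and this would give a gamma density of order $t^{\alpha_0-1/2}$. The normal limit is not uniform in $a_0$. It fails when $n_0a_0$ is bounded, which is where the posterior lies. For this reason our proofs do not approximate $Z_n(t)$ for bounded $t$.

\subsection{General Models}

When $r$ is bounded, the limit law \eqref{limitlaw} requires no differentiability.

\begin{thm}\label{th:nonsmooth}
Suppose C1 and \eqref{prior} hold, and $\pi_0$ is proper, positive and continuous. If $\theta^*\neq\theta_0^*$ and $r$ is bounded, the posterior of $n_0a_0$ converges in total variation to the density proportional to \eqref{limitlaw}.
\end{thm}
\begin{proof}
See Appendix \ref{app:nonsmooth}.
\end{proof}

Theorem 2 of \cite{Oliveira2026} gives an upper bound on the order of $a_0$ under uniform convergence and separation conditions of the same kind as C1. Theorem \ref{th:nonsmooth} supplies the limiting distribution.

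We now let the parameter space be arbitrary. We assume only that $\int L(\theta|D)\pi_0(\theta)\,d\theta<\infty$ and $m(1)>0$. We say that $\Pi$ \emph{reaches zero} if $\Pi((0,\epsilon))>0$ for every $\epsilon>0$. The Bayes factor of the NPP against complete pooling is
\[
\BF=\frac{1}{m(1)}\int m(a)\,\Pi(da).
\]

\begin{thm}\label{th:general}
Let $0<\eta\le\epsilon/2<1/2$, and suppose $w=\Pi([\eta,\epsilon/2])>0$ and $H=c(\eta)/c(1)<\infty$. Then, for all sample sizes and all data,
\begin{equation}\label{finite}
\frac{\Pi([\epsilon,1])}{H\,\BF}\le\Pi([\epsilon,1]|D,D_0)\le
\min\left\{\frac{H}{H+w},\ \frac Hw\,\BF^{-\epsilon/(2+\epsilon)}\right\}.
\end{equation}
Consequently, suppose that $\Pi$ reaches zero and that
\begin{equation}\label{doubling}
\limsup\, c(a)/c(1)<\infty\quad\text{for every }a\in(0,1).
\end{equation}
Then the posterior collapses if and only if $\BF\to\infty$, and it cannot converge to a point mass at any $a>0$.
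\end{thm}
\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

The doubling condition \eqref{doubling} does not involve the current data. It holds in every regular model, by Lemma \ref{lem:bounds}. It also holds for every log-concave likelihood on $\R^p$ with a flat initial prior, provided $0<c(1)<\infty$ and the maximum is attained. Indeed, $L(\hat\theta_0+a(\theta-\hat\theta_0)|D_0)\ge L(\theta|D_0)^a$, and integration gives $c(a)\le a^{-p}c(1)$. The last assertion of Theorem \ref{th:general} thus confirms the conjecture of \cite{Pawel2023} for all these models, whatever the current data.

Condition \eqref{doubling} cannot be dropped. Take $N_p(\theta,I)$ observations, a flat $\pi_0$ and a uniform $\Pi$, with $n=n_0$, $n|\delta|^2=3p$ and $p\to\infty$. Then $m(a)\propto(ue^{-3u})^{p/2}$ with $u=a/(1+a)$. Hence $\BF\to\infty$, but the posterior concentrates at $a_0=1/2$.

\section{The Role of the Prior for $a_0$}\label{sec3}

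\subsection{Beta Priors}

Theorem \ref{th:law} also gives the best possible bound on the weight that the historical data can receive.

\begin{cor}\label{cor:ceiling}
Suppose the model is regular and \eqref{prior} holds. Then, for every $x\in(0,1]$,
\[
\limsup\,\Pi([x,1]|D,D_0)\le\frac{\int_{[x,1]}a^{p/2}\,\Pi(da)}{\int_{[0,1]}a^{p/2}\,\Pi(da)},
\]
with equality when $W\to0$ and $r\to0$.
\end{cor}
\begin{proof}
See Appendix \ref{app:ceiling}.
\end{proof}

For a beta prior, the bound is the tail of the $\operatorname{beta}(\alpha_0+p/2,\beta_0)$ distribution. \cite{Pawel2023} found this best case for $p=1$ in the normal and binomial models. The bound can be raised by increasing $\alpha_0$ or by decreasing $\beta_0$, but the two choices have different costs when $r$ is large. The leading term of $\tau(r)$ is proportional to $\alpha_0$, whereas $\beta_0$ affects the odds $q/(1-q)$ only through the constant $\kappa$.

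\subsection{Arbitrary Priors}\label{sec:arb}

For concave log-likelihoods, including those of Section \ref{sec:glm}, there is an explicit criterion without \eqref{prior}. Let $W(a)=-2\log\sup_\theta L(\theta|D)L(\theta|D_0)^a$, so that $W(1)=W$.

\begin{thm}\label{th:arb}
Suppose C1--C4 hold and $\pi_0$ is proper.
\begin{enumerate}
\item[(a)] If $\Pi$ reaches zero, the posterior collapses if and only if
\begin{equation}\label{test}
\int\left\{\frac{(1+an_0)(1+r)}{(1+n_0)(1+ar)}\right\}^{p/2}e^{\{W-W(a)\}/2}\,\Pi(da)\to\infty.
\end{equation}
\item[(b)] The posterior collapses for every $\Pi$ that reaches zero if and only if $W/(1+r)\to\infty$. When $\theta^*\ne\theta_0^*$, this is the condition $n_0=o(n^2)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:arb}.
\end{proof}

\section{Discussion}

We have characterized when the NPP discards historical data. For a fixed discrepancy in a GLM with a proper initial prior, the answer involves two scales. If $n_0=o(n^2)$, every prior that reaches zero leads to collapse. Beyond that scale, the shape of the prior near zero matters, and beta priors continue to give collapse until $n_0$ is exponentially large in $n$. For small discrepancies the boundary is met much sooner, since the p-value for conflict must fall roughly below $r^{-\alpha_0}$.

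The mechanism is as follows. When the historical study is much the larger, discounting has an effect only if $a_0$ is of order $1/r$ or less, and this event has prior probability of order $r^{-\alpha_0}$. The evidence of conflict has to overcome those prior odds. This is relevant when a small trial borrows from a large one, and it suggests keeping $\alpha_0$ small in that setting.

The results have limits. The explicit threshold and the limit laws are asymptotic. They require a fixed dimension and estimates that stay away from the boundary of the parameter space. Only \eqref{finite} is a finite-sample statement. When both concavity and \eqref{prior} fail, our criterion is the Bayes factor condition of Theorem \ref{th:general}, which we have not reduced to a closed form. The example after that theorem shows that growing dimension produces different behaviour. That case, and the case of several historical studies, are not treated here.

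\appendix

\section{Proofs from Section 2}

\subsection{Technical conditions and preliminary lemmas}\label{app:cond}

The open set $\Theta\subset\R^p$ and the initial prior do not change along the sequence.
\begin{enumerate}
\item[C1] The estimates $\hat\theta$ and $\hat\theta_0$ exist and converge to $\theta^*\in\Theta$ and $\theta_0^*\in\Theta$. The functions $K_n$ and $K_{0n}$ converge uniformly on compact sets to continuous functions $K$ and $K_0$. For every $\eta>0$,
\[
\liminf\inf_{|\theta-\theta^*|\ge\eta}K_n(\theta)>0,\qquad
\liminf\inf_{|\theta-\theta_0^*|\ge\eta}K_{0n}(\theta)>0.
\]
\item[C2] The functions $K_n$ and $K_{0n}$ are twice continuously differentiable, their first two derivatives converge uniformly on compact sets, and $J$ and $J_0$ are positive definite.
\item[C3] The density $\pi_0$ is positive and continuous. For some $t_*\ge0$, the integrals $\int e^{-t_*K_n}\pi_0\,d\theta$ and $\int e^{-t_*K_{0n}}\pi_0\,d\theta$ are eventually bounded. (If $\pi_0$ is proper, take $t_*=0$.)
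\end{enumerate}
The following condition is needed only for Theorem \ref{th:arb}.
\begin{enumerate}
\item[C4] The set $\Theta$ and the functions $K_n$ and $K_{0n}$ are convex, the Hessians of $K$ and $K_0$ are positive definite on $\Theta$, and $(1-s)K+sK_0$ attains its minimum in $\Theta$ for each $s\in[0,1]$. (The last requirement is automatic if $\Theta=\R^p$.)
\end{enumerate}

Below, $k$ and $C$ are positive constants that may change from line to line. Inequalities hold from some point of the sequence onwards, uniformly in $t$ and $\theta$. We work with the borrowed sample size $t=an_0$ and define, for $t\ge0$,
\[
U_n(t)=\int e^{-nK_n-tK_{0n}}\pi_0\,d\theta,\qquad
\Phi(t)=\inf_\theta\{nK_n(\theta)+tK_{0n}(\theta)\}.
\]
Then $m(a)=U_n(t)/Z_n(t)$ and $W=2\Phi(n_0)$. Let $\theta_t$ denote a minimizer in the definition of $\Phi(t)$ when there is one, and let $\tilde\Delta=K_n(\hat\theta_0)$. The three lemmas assume C1--C3.

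\begin{lem}\label{lem:phi}
We have $\Delta\asymp\tilde\Delta\asymp|\delta|^2$ and $\Phi(t)\asymp\min(n,t)\Delta$. Moreover,
\begin{align}
|\Phi(t)-t\Delta|+n|\theta_t-\hat\theta|^2&\le Ct^2\Delta/n&&\text{if }t\le kn,\label{small}\\
|\Phi(t)-n\tilde\Delta|+t|\theta_t-\hat\theta_0|^2&\le Cn^2\Delta/t&&\text{if }n\le kt.\label{large}
\end{align}
\end{lem}
\begin{proof}
Taylor's theorem near $\theta^*$, and C1 elsewhere, give
\begin{equation}\label{quad}
K_n(\theta)\ge k\min(1,|\theta-\hat\theta|^2)\quad\text{on }\Theta,
\end{equation}
and $K_n(\theta)\le C|\theta-\hat\theta|^2$ on any fixed compact set. The same holds for $K_{0n}$ about $\hat\theta_0$. Since $\delta$ is bounded, $\Delta\asymp\tilde\Delta\asymp|\delta|^2$. Evaluating at $\hat\theta$ and $\hat\theta_0$ gives $\Phi(t)\le\min(t\Delta,n\tilde\Delta)$. Every $\theta$ is at distance at least $|\delta|/2$ from one of the two estimates, so $\Phi(t)\ge k\min(n,t)|\delta|^2$.

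Next, we claim that
\[
K_{0n}(\theta)\ge\Delta-C|\delta|K_n(\theta)^{1/2}-CK_n(\theta)\quad\text{on }\Theta.
\]
On a small fixed ball about $\theta^*$, this follows from Taylor's theorem, \eqref{quad} and the bound $|\nabla K_{0n}(\hat\theta)|\le C|\delta|$. That bound is the mean value theorem if $\theta^*=\theta_0^*$, and otherwise it holds because $|\delta|$ is bounded below. Outside the ball, $K_n\ge k$ and $\Delta$ is bounded, so the right side is negative for large $C$. This proves the claim.

For $t\le kn$ with $k$ small, the claim and the inequality $2xy\le x^2+y^2$ give
\[
nK_n+tK_{0n}\ge t\Delta+\tfrac n2K_n-Ct^2\Delta/n.
\]
Hence $t\Delta-Ct^2\Delta/n\le\Phi(t)\le t\Delta$. Any $\theta$ at which the left side of the display is at most $t\Delta$ satisfies $nK_n(\theta)\le Ct^2\Delta/n$. By \eqref{quad}, such points lie in a small closed ball about $\hat\theta$, so $\theta_t$ exists and \eqref{small} holds. Exchanging the two studies gives \eqref{large}.
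\end{proof}

\begin{lem}\label{lem:bounds}
We have $Z_n(t)\ge k(1+t)^{-p/2}$ for $t\ge0$, and $Z_n(t)\le C(1+t)^{-p/2}$ for $t\ge t_1=2t_*+1$. For $t\ge0$,
\[
U_n(t)\le C(n+t)^{-p/2}e^{-\Phi(t)/2}.
\]
\end{lem}
\begin{proof}
For the first bound, integrate over a ball of radius $k(1+t)^{-1/2}$ about $\hat\theta_0$.

The $\pi_0$-measures of $\{K_n\le v\}$ and $\{K_{0n}\le v\}$ are at most $Cv^{p/2}e^{t_*v}$ for all $v\ge0$. This follows from \eqref{quad} for small $v$, and from C3 and Markov's inequality otherwise. We apply the identity
\[
\int e^{-f}\pi_0\,d\theta=\int_{\inf f}^\infty e^{-u}\,\pi_0(f\le u)\,du.
\]
With $f=tK_{0n}$ and $t\ge t_1$, it gives $Z_n(t)\le Ct^{-p/2}\int_0^\infty u^{p/2}e^{-u/2}du$. Now take $f=nK_n+tK_{0n}$ and $M=\max(n,t)$. The set $\{f\le u\}$ is contained in $\{K_n\le u/M\}$ or in $\{K_{0n}\le u/M\}$. Since $t_*/M\le1/4$ eventually,
\[
U_n(t)\le CM^{-p/2}\int_{\Phi(t)}^\infty u^{p/2}e^{-3u/4}\,du\le CM^{-p/2}e^{-\Phi(t)/2}.\qedhere
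\]
\end{proof}

The last lemma is Laplace's method, in a form close to that of \cite{Miller2021}. It holds for arbitrary sequences $t$, and therefore yields approximations that are uniform in $t$.

\begin{lem}\label{lem:laplace}
Let $t\ge0$ vary along the sequence with $t/(n+t)\to s$. Suppose that $s\in\{0,1\}$, or $\theta^*=\theta_0^*$, or C4 holds. Then $F=(1-s)K+sK_0$ has a unique minimizer $\bar\theta$, the matrix $G=\nabla^2F(\bar\theta)$ is positive definite, $\theta_t$ eventually exists and tends to $\bar\theta$, and
\[
U_n(t)\sim\pi_0(\bar\theta)\left(\frac{2\pi}{n+t}\right)^{p/2}|G|^{-1/2}e^{-\Phi(t)}.
\]
The density $e^{-nK_n-tK_{0n}}\pi_0/U_n(t)$ is equivalent to $N_p(\theta_t,\{(n+t)G\}^{-1})$. Finally, for any sequence $t\to\infty$, we have $Z_n(t)\sim\pi_0(\theta_0^*)(2\pi/t)^{p/2}|J_0|^{-1/2}$.
\end{lem}
\begin{proof}
Put $M=n+t$ and $F_n=(nK_n+tK_{0n})/M$. Then $F_n\to F$ locally uniformly, together with two derivatives. In the first two cases $\bar\theta$ is $\theta^*$ or $\theta_0^*$, and in the third it is given by C4. In all cases $G$ is positive definite, and
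\[
\liminf\inf_{|\theta-\bar\theta|\ge\eta}F_n(\theta)>F(\bar\theta)\quad\text{for all }\eta>0.
\]
In the first two cases this is C1. In the third, it holds on small spheres about $\bar\theta$ by uniform convergence, and outside them by convexity. It follows that $\theta_t$ exists and tends to $\bar\theta$.

Fix a small ball about $\bar\theta$ on which $\nabla^2F_n\ge kI$, and consider
\[
e^{\Phi(t)}U_n(t)=\int e^{-M\{F_n-F_n(\theta_t)\}}\pi_0\,d\theta.
\]
The part outside the ball is at most $Ce^{-k(M-2t_*)}\int e^{-2t_*F_n}\pi_0\,d\theta$. This is $O(e^{-kM})$ by C3, because $2F_n\ge K_n$ or $2F_n\ge K_{0n}$. Inside the ball, substitute $\theta=\theta_t+h/\sqrt M$. The integrand converges to $\pi_0(\bar\theta)e^{-h'Gh/2}$ and is at most $Ce^{-k|h|^2}$. It therefore converges in $L^1(dh)$, which proves the assertions about $U_n$ and the density. The assertion about $Z_n$ follows in the same way, with $M=t$ and $F_n=K_{0n}$.
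\end{proof}

\subsection{Proof of Theorem \ref{th:threshold}}\label{app:threshold}

\begin{proof}
We use Theorem \ref{th:law}, which is proved independently in the next subsection. If $W$ has a bounded subsequence, then (ii) and (iii) fail, and (i) fails by Theorem \ref{th:law}(a). So let $W\to\infty$.

Since $n_0\Delta\ge kW\to\infty$ and $\Delta T_n$ is bounded in probability, $Q_n$ concentrates at zero. The prior $\Pi$ does not. By \eqref{mixture}, collapse is therefore equivalent to $q\to0$.

Put $\lambda=\log(e+r)$ and $f_\gamma(x)=x-\gamma\log(1+x)$ for real $\gamma$. Since $1+\tau(r)\asymp\lambda$,
\[
f_\gamma(\tau(r))=2\alpha_0\lambda+(2\alpha_0+p-\gamma)\log\lambda+O(1).
\]
Using \eqref{odds} and $P\asymp(1+W)^{p/2-1}e^{-W/2}$, we obtain
\begin{align*}
-2\log\{q/(1-q)\}&=f_{2\alpha_0+p}(W)-f_{2\alpha_0+p}(\tau(r))+O(1),\\
-2\log\{P(e+r)^{\alpha_0}\lambda^{\alpha_0+1}\}&=f_{p-2}(W)-f_{p-2}(\tau(r))+O(1).
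\end{align*}
On $[0,\infty)$, each $f_\gamma$ differs by a bounded amount from a function with slope in $[1/2,2]$. Hence each right side tends to $\pm\infty$ exactly when $W-\tau(r)$ does. This proves the equivalences.

Finally, let $W-\tau(r)\to-\infty$, so that $r\to\infty$. Along a subsequence with $W\to\infty$, we have just shown that $q\to1$. Along a subsequence with $W$ bounded, $n|\delta|^2$ is bounded and $V_a^{-1}/n\to J$ for each $a>0$, so $g(a)/g(1)\to1$ boundedly. In both cases the posterior tends to $\Pi$ in total variation.
\end{proof}

\subsection{Proof of Theorem \ref{th:law}}\label{app:law}

\begin{proof}[Proof of (a)]
By Lemma \ref{lem:phi}, $\min(n,n_0)|\delta|^2$ is bounded, so $\theta^*=\theta_0^*$. By passing to subsequences, we may assume that $r$ converges in $[0,\infty]$.

Fix $a>0$ and let $t=an_0$. Uniformly on neighbourhoods that shrink to $\theta^*$,
\[
nK_n(\theta)+tK_{0n}(\theta)=\frac{1+o(1)}2\left\{n(\theta-\hat\theta)'J(\theta-\hat\theta)+t(\theta-\hat\theta_0)'J_0(\theta-\hat\theta_0)\right\}.
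\]
The minimizers of the left side and of the expression in braces both tend to $\theta^*$. The minimum of the latter is $\delta'V_a^{-1}\delta\le C\min(n,n_0)|\delta|^2\le C$. Hence $\Phi(t)=\frac12\delta'V_a^{-1}\delta+o(1)$, and Lemma \ref{lem:laplace} gives $m(a)/g(a)\to1$.

Let $h=\{r/(1+r)\}^{p/2}$. By Lemma \ref{lem:bounds}, $m(a)\le C\{(1+t)/(n+t)\}^{p/2}\le Ch$ for all $a\in[0,1]$. From the definition of $g$, we also have $ka^{p/2}h\le g(a)\le Ch$. Dominated convergence gives $\int|m-g|\,d\Pi=o(h)$, while $\int g\,d\Pi\asymp h$. This proves the equivalence. The same bounds show that $\liminf\Pi([\epsilon,1]|D,D_0)\ge k\epsilon^{p/2}\Pi([\epsilon,1])$, which is positive for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma \ref{lem:phi}, $W\asymp\min(n,n_0)\Delta$. Equivalently,
\begin{equation}\label{scales}
n_0\Delta\asymp(1+r)W,\qquad n\Delta\,\frac r{1+r}\asymp W.
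\end{equation}
Since $\Delta$ is bounded, Lemma \ref{lem:bounds} gives $S_n\asymp\Delta^{-\alpha_0-p/2}$, where for the lower bound we integrate over $t\ge t_1$. Therefore
\begin{equation}\label{Asize}
A\asymp(n_0\Delta)^{-\alpha_0}(n\Delta)^{-p/2},
\end{equation}
and \eqref{odds} follows from \eqref{scales}. The density of $\Delta T_n$ at $u$ is at most
\begin{equation}\label{dom}
Cu^{\alpha_0-1}(1+u)^{p/2}e^{-u},
\end{equation}
so $\log(\Delta T_n)$ is bounded in probability.

Let $\nu(da)=m(a)\Pi(da)$. We divide $[0,1]$ according to the value of $t=an_0$:
\[
I_1=\{t\le W^{1/4}/\Delta\},\qquad I_2=\{W^{1/4}/\Delta<t\le nW^2\},\qquad I_3=\{t>nW^2\}.
\]
Note that $W^{1/4}/\Delta=o(\min(n,n_0))$.

\emph{The range $I_1$.} Uniformly on $I_1$, we have $a\to0$, $t/n\to0$ and $t^2\Delta/n\le CW^{-1/2}$. By \eqref{small} and Lemma \ref{lem:laplace} with $s=0$,
\[
U_n(t)=\{1+o(1)\}\,\pi_0(\theta^*)(2\pi/n)^{p/2}|J|^{-1/2}e^{-t\Delta},
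\]
and the posterior of $\theta$ given $a$ is equivalent to $N_p(\hat\theta,(nJ)^{-1})$. Both statements are uniform on $I_1$. With \eqref{prior}, this shows that $\nu=\{1+o(1)\}AQ_n$ on $I_1$. Also, $Q_n(I_1)\to1$ by \eqref{dom}.

\emph{The range $I_2$.} On $I_1\cup I_2$ we have $t\le\min(n_0,nW^2)$, so $t\Delta\le CW^3$. Condition \eqref{prior} implies $\Pi([0,a])\le Ca^{\alpha_0}$ for all $a>0$. Hence
\begin{equation}\label{mass}
\Pi(I_1\cup I_2)\le C\left(\frac{W^3}{n_0\Delta}\right)^{\alpha_0}\le C\left(\frac{W^2}{1+r}\right)^{\alpha_0}.
\end{equation}
On $I_2$ we also have $t\ge1$ and, by Lemma \ref{lem:phi}, $\Phi(t)\ge kW^{1/4}$. Lemma \ref{lem:bounds} gives
\[
m(a)\le C(t/n)^{p/2}e^{-\Phi(t)/2}\le C\left(\frac{W^3}{n\Delta}\right)^{p/2}e^{-kW^{1/4}}.
\]
Combining these bounds with \eqref{Asize} and \eqref{odds}, we find
\begin{align*}
\nu(I_2)&\le CA\,W^{3\alpha_0+3p/2}e^{-kW^{1/4}}=o(A),\\
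B\,\Pi(I_1\cup I_2)&\le CA\,W^{3\alpha_0+p/2}e^{-W/2}=o(A).
\end{align*}

\emph{The range $I_3$.} If $I_3$ is not empty, then $r>W^2$ and $n\Delta\asymp W$. Uniformly on $I_3$, we have $n/t\to0$ and $n^2\Delta/t\le C/W$. Applying \eqref{large} at $t$ and at $n_0$ gives $\Phi(t)=W/2+o(1)$ and $t|\theta_t-\hat\theta_0|^2\to0$. By Lemma \ref{lem:laplace} with $s=1$,
\[
m(a)=\{1+o(1)\}e^{-W/2}=\{1+o(1)\}B,
\]
and the posterior of $\theta$ given $a$ is equivalent to $N_p(\hat\theta_0,(tJ_0)^{-1})$. Both statements are uniform on $I_3$.

Adding the three ranges, the unnormalized joint posterior differs from $A+B$ times \eqref{mixture} by a signed measure of total variation $o(A+B)$. Normalizing completes the proof.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:fixed} and \ref{cor:gamma}}\label{app:cors}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Here $\Delta\asymp\tilde\Delta\asymp1$ and $W\asymp\min(n,n_0)$. The likelihood ratio in \eqref{fixedcrit} is $e^{-n\tilde\Delta}$. Along a subsequence with $n_0\le n^3$, both \eqref{fixedcrit} and $W-\tau(r)\to\infty$ hold. Along a subsequence with $n_0>n^3$, \eqref{large} gives $W/2=n\tilde\Delta+o(1)$, and \eqref{Asize} gives $B/A\asymp n_0^{\alpha_0}n^{p/2}e^{-n\tilde\Delta}$. This proves the criterion.

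Under either condition on $\pi_0$, dominated convergence gives $Z_n(t)\to\int e^{-tK_0}\pi_0\,d\theta\in(0,\infty)$ for every $t>0$. In the convex case we use $K_{0n}(\theta)\ge k|\theta|-C$, which follows from C1. Since $\Delta\to K_0(\theta^*)>0$, the bound $1/Z_n(t)\le C(1+t)^{p/2}$ and dominated convergence show that $T_n$ converges in total variation to the law \eqref{limitlaw}. The result follows from \eqref{mixture}, because $q\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
In both cases $W\to\infty$ and $\Delta\to0$. By Lemma \ref{lem:laplace}, for each $u>0$,
\[
\frac{\Delta^{p/2}}{Z_n(u/\Delta)}\to\frac{|J_0|^{1/2}}{\pi_0(\theta^*)}\left(\frac u{2\pi}\right)^{p/2}.
\]
The left side is at most $C(1+u)^{p/2}$. By dominated convergence, $\Delta T_n$ tends to $\operatorname{gamma}(\alpha_0+p/2,1)$ in total variation, which proves the first assertion. The same calculation gives
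\[
A\sim\kappa\,\Gamma(\alpha_0+p/2)\,(|J_0|/|J|)^{1/2}\,r^{-\alpha_0}(n\Delta)^{-\alpha_0-p/2}.
\]
In the second case, Taylor's theorem gives $\Delta\sim\tilde\Delta$, and \eqref{large} gives $n\tilde\Delta\sim W/2\sim\alpha_0\log r$. Also $B\sim e^{-x/2}r^{-\alpha_0}(\log r)^{-\alpha_0-p/2}$. Taking the ratio $B/A$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:nonsmooth}}\label{app:nonsmooth}

\begin{proof}
Let $\rho_n$ be the posterior of $\theta$ given $D$ alone. With $t=an_0$,
\[
\frac{m(a)}{m(0)}=\frac{1}{Z_n(t)}\int e^{-tK_{0n}}\,d\rho_n.
\]
Fix $\gamma>0$. By C1, eventually $K_n\le\gamma$ on a fixed ball about $\theta^*$, and $K_{0n}\le\gamma$ on a fixed ball about $\theta_0^*$. Hence $U_n(0)\ge k_\gamma e^{-\gamma n}$, and $Z_n(t)\ge k_\gamma e^{-\gamma t}$ for all $t\ge0$.

The first bound and the separation in C1 show that $\rho_n$ gives exponentially small mass to the complement of any neighbourhood of $\theta^*$. So, for fixed $t$,
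\[
\frac{m(t/n_0)}{m(0)}\to\frac{e^{-tK_0(\theta^*)}}{\int e^{-tK_0}\pi_0\,d\theta}.
\]
Choose a neighbourhood of $\theta^*$ on which $K_{0n}\ge k$. Since $t\le n_0\le Cn$, there is $k_1>0$ with
\[
\int e^{-tK_{0n}}\,d\rho_n\le e^{-kt}+e^{-kn}\le2e^{-2k_1t}.
\]
Taking $\gamma=k_1$ in the bound on $Z_n$ gives $m(t/n_0)/m(0)\le Ce^{-k_1t}$ for $0\le t\le n_0$.

Decrease $a_*$ so that $\pi(a)\le2\kappa a^{\alpha_0-1}$ on $(0,a_*]$, and express the measure $n_0^{\alpha_0}m(a)\Pi(da)/m(0)$ in the variable $t$. On $t\le a_*n_0$, its density converges pointwise to $\kappa$ times \eqref{limitlaw} and is at most $Ct^{\alpha_0-1}e^{-k_1t}$. Its remaining mass is at most $Cn_0^{\alpha_0}e^{-k_1a_*n_0}\to0$. Dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}\label{app:general}

\begin{proof}
Define
\[
R(a)=\frac{\int L(\theta|D)L(\theta|D_0)^a\pi_0(\theta)\,d\theta}{\int L(\theta|D)L(\theta|D_0)\pi_0(\theta)\,d\theta}.
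\]
Since $L(\theta|D_0)\le1$, both $R$ and $c$ are nonincreasing, and $R\ge R(1)=1$. Hence
\[
R(a)/H\le m(a)/m(1)\le R(a),\qquad \eta\le a\le1.
\]
By H\"older's inequality, $\log R$ is convex. Comparing its slopes on $[\epsilon/2,\epsilon]$ and $[\epsilon,1]$ gives $R(\epsilon/2)\ge R(\epsilon)^{1+\epsilon/2}$.

Let $x$ and $y$ be the posterior probabilities of $[\epsilon,1]$ and $[\eta,\epsilon/2]$. Then
\[
\frac{\Pi([\epsilon,1])}H\le x\,\BF\le R(\epsilon),\qquad
y\,\BF\ge\frac wH R(\epsilon)^{1+\epsilon/2}.
\]
The first inequality is the lower bound in \eqref{finite}. The other two give
\[
x\le(H/w)\,R(\epsilon)^{-\epsilon/2}\,y.
\]
Using $R(\epsilon)\ge1$ and $y\le1-x$, we obtain $x\le H/(H+w)$. Using $R(\epsilon)\ge x\,\BF$ and $y\le1$, we obtain $x^{1+\epsilon/2}\le(H/w)\BF^{-\epsilon/2}$. Since $H/w\ge1$, this proves \eqref{finite}.

If $\Pi$ reaches zero, then for every $\epsilon\in(0,1)$ there is an $\eta$ with $w>0$, and $\Pi([\epsilon,1])>0$ for small $\epsilon$. Under \eqref{doubling}, $H$ is eventually bounded. The remaining assertions now follow from \eqref{finite}.
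\end{proof}

\section{Proofs from Section 3}

\subsection{Proof of Corollary \ref{cor:ceiling}}\label{app:ceiling}

\begin{proof}
Let $\Pi^*(da)\propto a^{p/2}\Pi(da)$. A distribution whose density with respect to $\Pi^*$ is nonincreasing gives $[x,1]$ mass at most $\Pi^*([x,1])$. It suffices to consider the two cases of Theorem \ref{th:law}.

If $W$ is bounded, the function $g(a)/a^{p/2}$ is nonincreasing, because $|nJ+an_0J_0|$ and $\delta'V_a^{-1}\delta$ are nondecreasing in $a$. If $W\to\infty$, the posterior mass of $[x,1]$ is at most $\Pi([x,1])+o(1)\le\Pi^*([x,1])+o(1)$. Finally, if $W\to0$ and $r\to0$, then $g(a)/g(1)\to a^{p/2}$ uniformly, which gives equality.
\end{proof}

\subsection{Proof of Theorem \ref{th:arb}}\label{app:arb}

\begin{proof}
(a) Every sequence of values of $t$ has a subsequence to which Lemma \ref{lem:laplace} applies. Hence $U_n(t)\asymp(n+t)^{-p/2}e^{-\Phi(t)}$ uniformly in $t\ge0$. Since $\pi_0$ is proper, Lemma \ref{lem:bounds} gives $Z_n(t)\asymp(1+t)^{-p/2}$ for all $t\ge0$. As $W(a)=2\Phi(an_0)$, the integral in \eqref{test} is of the same order as $\BF$. Now apply Theorem \ref{th:general}.

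(b) By the implicit function theorem, the minimizer of $(1-s)K+sK_0$ is continuous in $s\in[0,1]$. Choose a compact convex neighbourhood of this curve in $\Theta$. By Lemma \ref{lem:laplace} and the same subsequence argument, it eventually contains $\theta_t$ for all $t\ge0$. On it, the Hessians of $K_n$ and $K_{0n}$ have eigenvalues in $[k,C]$.

For $t>0$, put $u=|\theta_t-\hat\theta|$ and $v=|\theta_t-\hat\theta_0|$. The equation $n\nabla K_n(\theta_t)=-t\nabla K_{0n}(\theta_t)$ gives $nu\asymp tv$. With Lemma \ref{lem:phi}, it follows that
\[
\frac{nt\Delta}{n+t}\asymp\Phi(t)\asymp nu^2+tv^2\asymp\frac{t(n+t)}n\,v^2.
\]
The function $\Phi$ is continuous and concave, and $K_{0n}(\theta_t)$ is a supergradient at $t$. Hence $\Phi'(t)\asymp v^2\asymp n^2\Delta/(n+t)^2$ almost everywhere. Integrating from $an_0$ to $n_0$ gives
\begin{equation}\label{incr}
W-W(a)\asymp W\,\frac{1-a}{1+ar},\qquad 0\le a\le1.
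\end{equation}

The fraction in braces in \eqref{test} lies in $[a,1]$. Suppose $W/(1+r)\to\infty$, and choose $\eta>0$ with $\Pi([\eta,1/2])>0$. By \eqref{incr}, the integrand in \eqref{test} tends to infinity uniformly on $[\eta,1/2]$, so the posterior collapses.

Otherwise, $W/(1+r)$ is bounded along a subsequence. There \eqref{incr} gives $W-W(a)\le2C_1/a$ for some constant $C_1$. The prior with density proportional to $e^{-C_1/a}$ reaches zero, and for it the integral in \eqref{test} is bounded along this subsequence. Its posterior therefore does not collapse.

Finally, if $\theta^*\ne\theta_0^*$, then $W/(1+r)\asymp\min(n_0,n^2/n_0)$, which tends to infinity exactly when $n_0=o(n^2)$.
\end{proof}

\end{document}
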